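\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definitions}[para]{Definitions}
\newtheorem{definition}[para]{Definition}
\newtheorem{notation}[para]{Notation}
\newtheorem{notationremarks}[para]{Notation and Remarks}
\newtheorem{review}[para]{Review}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\numberwithin{equation}{para}

\newcommand\EE{{\bf E}}
\newcommand\RR{{\bf R}}
\newcommand\QQ{{\bf Q}}
\newcommand\ZZ{{\bf Z}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\Prob{{\mathbb P}}
\newcommand\Exp{{\mathbb E}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

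\title[Blue progressions and the chromatic number]{Red unit distances, blue progressions, and the chromatic number of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(n)$ be the least $m$ for which $\EE^n$ can be colored red and blue with no two red points at distance $1$ and no blue $m$-term progression of step $1$. We prove that
$\chi(\EE^n)\le L(n)\le Cn^4\chi(\EE^{n+5})$, where $\chi$ is the chromatic number and $C$ is an absolute constant. Thus $L(n)$ and $\chi(\EE^n)$ grow at the same exponential rate; the lower bound is due to Szlam. We also prove that the blue progression may be replaced by any $1$-separated set having diameter at most $R$, where $R\ge2$, and at least $(3\sqrt3/2+o(1))^n\log R$ points. The best previous bases, obtained by Currier, Mody, Xie and Zhang, were $6.79$ for general sets and $5$ for progressions, as against $3\sqrt3/2=2.598\ldots$. In the plane we lower their bound $L(2)\le6330$ to $L(2)\le1000$.
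\end{abstract}

\maketitle

\section{Introduction}

Let $\ell_m$ denote a set of $m$ collinear points in which consecutive points are at distance $1$. For a finite set $K\subset\EE^n$, one writes $\EE^n\not\to(\ell_2,K)$ if $\EE^n$ can be colored red and blue with no red copy of $\ell_2$ and no blue copy of $K$. It was observed by Szlam \cite{szlam} that such a coloring forces $|K|\ge\chi(\EE^n)$, where $\chi(\EE^n)$ is the least number of colors in a coloring of $\EE^n$ with no monochromatic $\ell_2$. In particular, if $L(n)$ is the least $m$ such that $\EE^n\not\to(\ell_2,\ell_m)$, then
$$L(n)\ge\chi(\EE^n),$$
and so $L(n)$ grows at least exponentially \cite{fw}.

The problem of estimating $L(n)$ goes back to Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus \cite{egmrss}; for the plane see also \cite{eg}. Conlon and Fox \cite{cf} proved that $\EE^n\not\to(\ell_2,K)$ whenever $K$ is $1$-separated, has diameter at most $R-1$, and has more than $10000^n\log_2R$ points. Currier, Mody, Xie and Zhang \cite{cmxz} recently reduced the base to $6.79+o(1)$, and to $5+o(1)$ for progressions and other sets of low dimension. They also proved that $L(2)\le6330$. Much smaller bounds are known for the chromatic number: the base $3$ of Larman and Rogers \cite{lr} has been lowered to $3\sqrt3/2$ by Hoffman \cite{hoffman} (see also Davies \cite{davies2}). An exponential gap between $L(n)$ and $\chi(\EE^n)$ therefore remained possible.

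Theorem \ref{main} below shows that there is no such gap. It contains the following statements.

\begin{introtheorem}
There is an absolute constant $C$ such that for every $n\ge3$ we have
$$\chi(\EE^n)\le L(n)\le Cn^4\,\chi(\EE^{n+5}).$$
Furthermore, $\EE^n\not\to(\ell_2,K)$ for every finite $1$-separated set $K\subset\EE^n$ of diameter at most $R$, where $R\ge1$, such that
$$|K|\ge Cn^4\,(3\sqrt3/2)^n\log(nR).$$
In the plane we have $L(2)\le1000$.
\end{introtheorem}

The first assertion identifies the exponential growth of $L(n)$ with that of $\chi(\EE^n)$. It does not give the numerical value of this growth rate, which is unknown. By Szlam's observation, a smaller base in the second assertion would improve Hoffman's bound for the chromatic number. We do not determine $L(2)$, which is at least $6$ \cite{tsaturian}, and we do not know whether the dependence on $R$ is necessary.

To explain the proofs, we first recall the argument of \cite{cf}. One takes the Voronoi regions of a periodic maximal separated set, selects some of them at random, and colors a selected region red if it has no selected competitor nearby. A union bound over the copies of $K$ finishes the proof. The base is governed by two counts: the number of competitors of a region, and the number of points of $K$ whose colors depend on one another. Each count is made by packing small balls into a large ball.

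The idea that we use to improve these counts has a parallel in work of Guzman and Shalen \cite{gs} on the homology of hyperbolic $3$-manifolds. They needed to bound the number of neighbors of a Voronoi region. Instead of enclosing a whole ball from each neighbor, they used a smaller enclosing ball, and credited each neighbor with the part of a certain cone that lies inside it. We make a similar exchange. Packing whole balls shows that a ball of radius $r$ contains at most $(2r+1)^n$ points of $K$. Packing truncated cones gives $(2r)^n$, up to a polynomial factor. The cone estimate is elementary and of a classical kind. What matters here is that it makes $K$ behave, up to a polynomial factor, like a measure of constant density around every point.

For the second assertion of the theorem, the sites of the Voronoi regions form a Poisson process. A point $x$ is red if it is within $1/2$ of a site $c$ and the ball of radius $1/2$ about $x$ lies in the region of $c$. The positions from which another site can spoil this form a set whose volume is about $(3\sqrt3/4)^n$ times that of the unit ball. This accounts for Hoffman's constant, and we claim no novelty for that constant, or for the use of trimmed Voronoi regions, which goes back to \cite{lr}. A red set of large density is not enough for our problem, however, since a few sites might spoil all the points of $K$ at once. The cone estimate gives a valence bound, Proposition \ref{valence}, which rules this out at only polynomial cost.

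For the first assertion we use large Voronoi regions, and fill each one with an independent random translate of a fixed set without unit distances. That set has to be extracted from an arbitrary, possibly non-measurable, coloring. Moreover, it must avoid a whole interval $[1-2\eps,1+2\eps]$ of distances, and $\log(1/\eps)$ enters the final bound as a factor. Proposition \ref{widen} produces such a set with $\log(1/\eps)=O(n^2)$, at the cost of five dimensions. Its proof combines Magyar's estimate for lattice spheres \cite{magyar} with a choice of scale by entropy. Choosing a good scale is an idea of Bourgain \cite{bourgain}, and coarsening a distance-avoiding set is an idea of Bukh \cite{bukh}. The passage between arbitrary colorings and measurable sets is the subject of recent work of Davies \cite{davies1}, and we claim no priority for qualitative statements of that kind. It is the polynomial bound on $\log(1/\eps)$ that is needed here.

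Section \ref{voronoi section} describes the red sets and the union bound. Section \ref{volume section} contains the volume estimates and the valence bound. The forbidden distance is widened to an interval in Section \ref{widen section}. The two general results, Propositions \ref{central one} and \ref{central two}, are proved in Section \ref{central section}. In Section \ref{numerical section} we treat the plane and deduce Theorem \ref{main}.

The following conventions are in force throughout. A \emph{copy} of a set is a congruent copy. A set is \emph{$1$-separated} if its distinct points are at distance at least $1$. The closed ball of radius $r$ about $x$ is $D(x,r)$, and its volume is $v(r)$. Logarithms are natural unless a base is shown. The letters $C,C',C_0,C_1,\ldots$ denote positive absolute constants.

\section{Voronoi regions and independent sets}\label{voronoi section}

All our red sets are assembled from pieces of Voronoi regions. In this section we describe the construction, and reduce the problem to an estimate for a single copy of $K$.

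\begin{definitions}
A subset of a Euclidean space is \emph{independent} if no two of its points are at distance $1$. A set $S\subset\EE^n$ \emph{pierces} a finite set $K\subset\EE^n$ if it meets every copy of $K$. Thus $\EE^n\not\to(\ell_2,K)$ if and only if some independent set pierces $K$.
\end{definitions}

\begin{lemma}[Szlam \cite{szlam}]\label{szlam}
If an independent set $S$ pierces $K$, then $\EE^n$ is the union of $|K|$ independent sets. These are Borel sets if $S$ is a Borel set.
\end{lemma}

\begin{proof}
For each $x$ the set $x+K$ meets $S$. Hence the sets $S-k$, for $k\in K$, cover $\EE^n$.
\end{proof}

\begin{definitions}\label{patterns}
A \emph{pattern} consists of a locally finite set $\cP\subset\EE^n$, whose points are called \emph{sites}, together with an independent Borel set $I_c$ for each $c\in\cP$. The \emph{open Voronoi region} of a site $c$ is
$$V_c=\{y:|y-c|<|y-z|\text{ for all }z\in\cP-\{c\}\}.$$
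These regions are open and pairwise disjoint. The \emph{red set} of the pattern is
$$S=\bigcup_{c\in\cP}\{y\in I_c: D(y,1/2)\subset V_c\}.$$
For $\eps>0$, a point $x$ is \emph{$\eps$-safe} if there is a site $c$ with $D(x,1/2+\eps)\subset V_c$ and $D(x,\eps)\subset I_c$. A pattern is \emph{periodic} under a lattice if $\cP$ is invariant under the lattice, and $I_{c+t}=I_c+t$ for each site $c$ and each lattice vector $t$.
\end{definitions}

\begin{lemma}\label{red}
The red set $S$ of a pattern is an independent Borel set. If $x$ is $\eps$-safe then $D(x,\eps)\subset S$.
\end{lemma}

\begin{proof}
Two red points belonging to the same site lie in one independent set $I_c$. Two red points belonging to different sites are the centers of disjoint closed balls of radius $1/2$, so their distance exceeds $1$. The condition $D(y,1/2)\subset V_c$ is open in $y$, so $S$ is a Borel set. The last assertion follows from the triangle inequality.
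\end{proof}

\begin{review}\label{poisson}
We use standard facts about Poisson processes, for which see \cite{lp}. Let $\cP$ be a Poisson process of intensity $\lambda$ in $\EE^n$. For a bounded measurable function $f\ge0$ of bounded support,
\begin{equation}\label{campbell}
\Exp\exp\sum_{z\in\cP}f(z)=\exp\Big(\lambda\int(e^{f(z)}-1)\,dz\Big).
\end{equation}
Sorting the points of $\cP$ by independent fair coins gives two independent Poisson processes of intensity $\lambda/2$. A Poisson variable of mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.

By a \emph{$\Lambda$-periodic Poisson process} we mean a Poisson process in $[0,\Lambda)^n$, extended by the translations of $\Lambda\ZZ^n$. If its points carry independent marks, the marks are extended periodically as well. On any Borel set of diameter less than $\Lambda$, such a process has the same law as an ordinary marked Poisson process.
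\end{review}

The next proposition is a form of the union bound of \cite{cf}.

\begin{proposition}\label{union}
Let $n\ge3$, $1\le d\le n$, $R\ge1$, $0<\eps<1$ and $1\le\Lambda\le10nR$. Let $K\subset\EE^n$ be a finite set of diameter at most $R$ lying in a $d$-dimensional affine subspace. Suppose given a random pattern, periodic under $\Lambda\ZZ^n$, and a number
$$p<(nR/\eps)^{-6nd},$$
such that each copy of $K$ contains an $\eps$-safe point with probability at least $1-p$. Then some independent Borel set pierces $K$.
\end{proposition}

\begin{proof}
We may assume that $0\in K\subset F$, where $F$ is a $d$-dimensional linear subspace. Every copy of $K$ has the form $t+U(K)$, where $U:F\to\EE^n$ is a linear isometric embedding. These embeddings are unit vectors in a normed space of dimension $nd$, the norm being the operator norm. By comparison of volumes, a maximal $\eps/(2R)$-separated set of them has at most $(1+4R/\eps)^{nd}$ elements. Modulo $\Lambda\ZZ^n$, each $t$ is within $\eps/2$ of a point of a grid having at most $(1+\Lambda\sqrt n/\eps)^n$ points.

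We thus obtain a finite family of copies of $K$ such that every copy, after translation by an element of $\Lambda\ZZ^n$, is pointwise within $\eps$ of a member of the family. With $X=nR/\eps\ge3$, the family has at most $(X^2)^{nd}(X^4)^n\le X^{6nd}$ members. Hence there is an outcome in which every member contains an $\eps$-safe point. By Lemma \ref{red} and periodicity, the red set of this outcome pierces $K$.
\end{proof}

\section{Volumes of cones and of obstruction sets}\label{volume section}

The purpose of this section is to prove Proposition \ref{valence}, which limits the damage that one site can do to a $1$-separated set. We assume throughout the section that $n\ge3$. We begin with the count by truncated cones.

\begin{lemma}\label{cones}
If $K\subset\EE^n$ is $1$-separated, $z\in\EE^n$, and $1/2\le r\le3/2$, then
$$|K\cap D(z,r)|\le13\,n^{3/2}\,\frac{v(r)}{v(1/2)}.$$
\end{lemma}

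\begin{proof}
Divide $D(z,r)-\{z\}$ into at most $3\sqrt n$ concentric shells of width at most $1/\sqrt n$. Let $x,x'$ be distinct points of $K$ in one shell, and let $\varphi$ be the angle that they subtend at $z$. Then
$$1\le|x-x'|^2=(|x-z|-|x'-z|)^2+4|x-z||x'-z|\sin^2\frac\varphi2\le\frac1n+4r^2\sin^2\frac\varphi2 .$$
Define $\theta\in(0,\pi/2)$ by $\sin\theta=\sqrt{1-1/n}/(2r)$. It follows that $\varphi\ge2\theta$. Therefore the open circular cones with apex $z$ and half-angle $\theta$, whose axes pass through the points of $K$ in a given shell, are pairwise disjoint.

Let $\omega_k$ be the volume of the unit $k$-ball. A cap of angular radius $\theta$ on the unit sphere projects onto an $(n-1)$-ball of radius $\sin\theta$, and so has area at least $\omega_{n-1}\sin^{n-1}\theta$. The whole sphere has area $n\omega_n\le2n\omega_{n-1}$. Hence the part of each cone that lies in $D(z,r)$ has volume at least $v(r)\sin^{n-1}\theta/(2n)$. The number of points of $K$ in one shell is therefore at most
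$$2n(2r)^{n-1}(1-1/n)^{-(n-1)/2}\le2\sqrt e\,n(2r)^{n-1}\le4n(2r)^n.$$
Summing over the shells, and allowing for $z$ itself, gives the bound $13n^{3/2}(2r)^n$.
\end{proof}

\begin{notation}\label{obstruction}
We set
$$\eps_n=\frac1{10n},\qquad a=\frac12-2\eps_n,\qquad b=\frac12+\eps_n,\qquad\gamma=\frac{3\sqrt3}4,\qquad\Omega=5\sqrt n\,\gamma^n\,v(1).$$
If $|x-c|\le a$, the \emph{obstruction set} $W(x,c)$ consists of all $z$ such that some point of $D(x,b)$ is at least as close to $z$ as to $c$. Thus a site $c$ satisfies $D(x,b)\subset V_c$ exactly when no other site lies in $W(x,c)$.

The function $y\mapsto|y-z|^2-|y-c|^2$ is affine, with gradient $2(c-z)$. Minimizing it over $D(x,b)$, we find that
\begin{equation}\label{criterion}
z\in W(x,c)\quad\Longleftrightarrow\quad|x-z|^2-2b|z-c|\le|x-c|^2.
\end{equation}
\end{notation}

\begin{lemma}\label{flower}
If $|x-c|\le a$, then:
\begin{enumerate}
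\item $D(x,b)\subset W(x,c)\subset D(x,3/2)$;
\item $W(x,c)$ is star-shaped about $x$; and
\item $\vol W(x,c)\le\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inclusion in (1) is immediate from the definition. If $y\in D(x,b)$ and $|y-z|\le|y-c|$, then $|z-x|\le|y-c|+b\le a+2b=3/2$. This gives the second inclusion.

To prove (2), put $z=x+ru$ with $|u|=1$. The left side of the inequality in (\ref{criterion}) becomes $r^2-2b|x+ru-c|$. This is non-decreasing for $r\ge b$, because $|x+ru-c|$ is a $1$-Lipschitz function of $r$. Together with (1), this proves (2).

To prove (3), put $z=c+su$ with $s>0$ and $|u|=1$. Then (\ref{criterion}) becomes $s\le2b+2\langle x-c,u\rangle$. Write $x-c=|x-c|\,u_0$ with $|u_0|=1$, and set $t=\langle u_0,u\rangle$. As $a<b$, we obtain $s\le2b(1+\max(t,0))$. When $u$ is uniform on the sphere, the density of $t$ is at most $\sqrt n\,(1-t^2)^{(n-3)/2}$. The maximum of $(1+t)\sqrt{1-t^2}$ on $[0,1]$ is attained at $t=1/2$ and equals $\gamma$. Integration in polar coordinates about $c$ now gives
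\begin{align*}
\frac{\vol W(x,c)}{v(1)}&\le(2b)^n\Big(\frac12+\sqrt n\int_0^1(1+t)^3\big((1+t)\sqrt{1-t^2}\big)^{n-3}dt\Big)\\
&\le e^{1/5}\Big(\frac12+8\sqrt n\,\gamma^{n-3}\Big)\le5\sqrt n\,\gamma^n.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{valence}
If $K\subset\EE^n$ is $1$-separated, then for every $z\in\EE^n$ we have
$$\sum_{x\in K}\vol\{c\in D(x,a):z\in W(x,c)\}\le13\,n^{3/2}\,\Omega.$$
\end{proposition}

\begin{proof}
By invariance under isometries, the summand equals $h(|x-z|)$ for a function $h$ of one variable. By Assertions (1) and (2) of Lemma \ref{flower}, the function $h$ is non-increasing, equals $v(a)$ on $[0,b]$, and vanishes beyond $3/2$. For $0<s<v(a)$, the number $r(s)=\sup\{r:h(r)>s\}$ therefore lies in $[b,3/2]$. Lemma \ref{cones} gives
\begin{align*}
\sum_{x\in K}h(|x-z|)&\le\int_0^{v(a)}|K\cap D(z,r(s))|\,ds\\
&\le\frac{13n^{3/2}}{v(1/2)}\int_0^{v(a)}v(r(s))\,ds=\frac{13n^{3/2}}{v(1/2)}\int_{\EE^n}h(|w|)\,dw.
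\end{align*}
By Fubini's theorem and Assertion (3) of Lemma \ref{flower},
$$\int_{\EE^n}h(|w|)\,dw=\int_{D(0,a)}\vol W(0,c)\,dc\le v(1/2)\,\Omega.\qedhere$$
\end{proof}

\section{Widening the forbidden distance}\label{widen section}

In this section we show that large independent sets in $\QQ^{n+5}$ give rise to a dense subset of $\EE^n$ that avoids an interval of distances. The five extra coordinates are used to correct an approximate unit distance to an exact one.

\begin{review}\label{magyar}
For a positive integer $t$, let $\sigma_t$ be the uniform probability measure on the non-empty set $\{u\in\ZZ^5:|u|^2=t\}$. Set $\widehat\sigma_t(\xi)=\sum_u\sigma_t(u)e^{-2\pi i\langle u,\xi\rangle}$. We use the following weakened form of an estimate of Magyar \cite{magyar}, which rests on \cite{msw}; see also \cite{lm}.

\emph{There is an absolute constant $C_0\ge1$ with the following property. For each $\eta\in(0,1)$ there are positive integers $q$ and $t_0$ such that $|\widehat\sigma_t(\xi)|\le\eta$ whenever $t\ge t_0$ and the distance from $\xi\in\RR^5$ to $q^{-1}\ZZ^5$ is at least $C_0\eta^{-1}t^{-1/2}$.}

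No bounds on $q$ or $t_0$ will be needed.
\end{review}

\begin{definition}\label{regular}
Let $0<\beta<1$, and let $T,q,l$ be positive integers such that $Tq$ divides $l$. Set $P=\{0,\ldots,l-1\}^5$. Divide $P$ into $T^5$ cubes of side $l/T$, and call the intersections of these cubes with the cosets of $q\ZZ^5$ the \emph{parts} of $P$. A set $F\subset P$ is \emph{regular} if $|F|\ge\beta|P|$ and
\begin{equation}\label{equidistributed}
\sum_{Z\text{ a part}}\left|\frac{|F\cap Z|}{|F|}-\frac{|Z|}{|P|}\right|\le\frac14.
\end{equation}
\end{definition}

\begin{lemma}\label{mixing}
For each $\beta\in(0,1)$ there are positive integers $T$, $q$ and $l_0$, with $T\le C_1\beta^{-2}$, for which the following holds. Let $l\ge l_0$ be a multiple of $Tq$, let $F,G\subset P$ be regular, and let $t$ be an integer with $(l/40)^2\le t\le(l/20)^2$. Then $|s-s'|^2=t$ for some $s\in F$ and $s'\in G$.
\end{lemma}

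\begin{proof}
Set $\eta=\beta/64$, and let $q$ and $t_0$ be given by \ref{magyar}. Set $T=\lceil300C_0\eta^{-2}\rceil$ and $l_0=40t_0$, so that $t\ge t_0$.

Extend the partition into parts periodically to $\ZZ^5$. Let $\Pi$ be the orthogonal projection of $\ell^2(\ZZ^5)$ obtained by averaging over each part. Let $M$ be convolution with $\sigma_t$; this operator is self-adjoint. We claim that
\begin{equation}\label{smoothing}
\|(1-\Pi)M\|\le8\eta.
\end{equation}
Put $w=l/(Tq)$. Each part has $w^5$ points, and the difference of two points of one part belongs to the set $U=q\{-(w-1),\ldots,w-1\}^5$, which has fewer than $32w^5$ elements. Expressing the variance on each part as a sum over pairs, we obtain for any $h\in\ell^2(\ZZ^5)$
$$\|h-\Pi h\|_2^2\le\frac1{2w^5}\sum_{u\in U}\|h(\cdot+u)-h\|_2^2\le16\max_{u\in U}\|h(\cdot+u)-h\|_2^2.$$
By Plancherel's theorem, (\ref{smoothing}) will follow if
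$|\widehat\sigma_t(\xi)|\,|e^{2\pi i\langle u,\xi\rangle}-1|\le2\eta$
for all $\xi$ and all $u\in U$. This is clear when $|\widehat\sigma_t(\xi)|\le\eta$. Otherwise $\xi=\xi_0+\xi_1$, where $\xi_0\in q^{-1}\ZZ^5$ and $|\xi_1|\le40C_0/(\eta l)$. Since $\langle u,\xi_0\rangle$ is an integer and $|u|\le\sqrt5\,l/T$, we then have
$$|e^{2\pi i\langle u,\xi\rangle}-1|\le2\pi|u||\xi_1|\le\frac{80\sqrt5\,\pi C_0}{T\eta}\le2\eta.$$
This proves (\ref{smoothing}). As $M-\Pi M\Pi=(1-\Pi)M+\Pi M(1-\Pi)$, taking adjoints in the second term gives $\|M-\Pi M\Pi\|\le16\eta=\beta/4$.

Now set $f=(|P|/|F|)1_F$ and $g=(|P|/|G|)1_G$. The squared $\ell^2$-norms of $f$ and $g$ are at most $|P|/\beta$. Hence
\begin{equation}\label{main term}
\langle f,Mg\rangle\ge\langle\Pi f,M\Pi g\rangle-|P|/4.
\end{equation}
Let $f_1=\min(\Pi f,1_P)$ and $g_1=\min(\Pi g,1_P)$. The functions $\Pi f$ and $1_P$ have the same sum, so (\ref{equidistributed}) gives $\|1_P-f_1\|_1\le|P|/8$. Likewise $\|1_P-g_1\|_1\le|P|/8$. Since $M$ preserves the class of functions with values in $[0,1]$, we have
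$$\langle\Pi f,M\Pi g\rangle\ge\langle f_1,Mg_1\rangle\ge\langle1_P,M1_P\rangle-|P|/4.$$
If $|u|^2=t$ then $|P\cap(P+u)|\ge(1-\sqrt{5t}/l)|P|\ge\frac34|P|$. Thus $\langle1_P,M1_P\rangle\ge\frac34|P|$, and (\ref{main term}) gives $\langle f,Mg\rangle\ge|P|/4>0$. The conclusion follows.
\end{proof}

\begin{notationremarks}\label{rho}
For a finite set $F$, let $\alpha(F)$ be the largest size of an independent subset of $F$. We set
$$\rho(n)=\sup\{|F|/\alpha(F):F\subset\QQ^n\text{ finite and non-empty}\}.$$
Clearly $1\le\rho(n)\le\chi(\QQ^n)\le\chi(\EE^n)$. In particular $\log\rho(n)=O(n)$, by \cite{lr}.
\end{notationremarks}

\begin{proposition}\label{widen}
Let $n\ge1$, and set $\delta=1/\rho(n+5)$. There exist a number $\eps\in(0,1/4)$ with
$$\log(1/\eps)\le C_2\log^2(2/\delta),$$
and a closed set $B\subset\EE^n$, periodic under a cubic lattice and of density at least $\delta/4$, such that no distance between points of $B$ lies in $[1-2\eps,1+2\eps]$.
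\end{proposition}

\begin{proof}
Apply Lemma \ref{mixing} with $\beta=\delta/4$ to obtain $T$, $q$ and $l_0$. Set
$$J=1+\lceil128\log(1/\delta)\rceil,\qquad\eps=10^{-4}\,T^{-2J}.$$
Then $\eps$ satisfies the stated bounds. Choose a multiple $N$ of $(Tq)^J$ so large that $N/(Tq)^J\ge l_0$ and $\sqrt n\,q^J/N\le\eps$. Put
$$\Theta=\{0,\ldots,4nN-1\}^n\times\{0,\ldots,N-1\}^5.$$
Applying the definition of $\rho(n+5)$ to $N^{-1}\Theta$, we obtain a set $A\subset\Theta$ with $|A|\ge\delta|\Theta|$ in which no two points are at distance $N$.

For $0\le j\le J$, divide $\{0,\ldots,N-1\}^5$ into cubes of side $N/T^j$, and let $\cQ_j$ be the partition formed by intersecting these cubes with the cosets of $q^j\ZZ^5$. Set $l_j=N/(Tq)^j$. Each $Q\in\cQ_j$ is the image of $\{0,\ldots,l_j-1\}^5$ under a map $s\mapsto s_0+q^js$. For $j<J$, this map takes the parts of Definition \ref{regular} to the members of $\cQ_{j+1}$ contained in $Q$. A \emph{$j$-cell} will mean a subset of $\Theta$ of the form $\{x\}\times Q$, with $x\in\ZZ^n$ and $Q\in\cQ_j$. For $j<J$ we call a $j$-cell \emph{regular} if its intersection with $A$ corresponds to a regular set under the identification just described.

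We first choose a level $j$ at which many cells are regular. For $y\in A$, let $d_j(y)$ be the relative density of $A$ in the $j$-cell containing $y$. Let $\Phi_j$ be the average of $\log d_j$ over $A$. Then $\Phi_J\le0$. The average of $1/d_0$ over $A$ is at most $|\Theta|/|A|$, so $\Phi_0\ge\log\delta$ by Jensen's inequality. Hence there is some $j<J$ with
\begin{equation}\label{increment}
\Phi_{j+1}-\Phi_j\le\frac{\log(1/\delta)}J\le\frac1{128}.
\end{equation}
We fix this $j$. By definition,
$$\Phi_{j+1}-\Phi_j=\sum_Y\frac{|A\cap Y|}{|A|}\sum_{Z\subset Y}\frac{|A\cap Z|}{|A\cap Y|}\log\frac{|A\cap Z|/|A\cap Y|}{|Z|/|Y|},$$
where $Y$ runs over the $j$-cells meeting $A$, and $Z$ over the $(j+1)$-cells in $Y$ meeting $A$. Each inner sum is a relative entropy. By Pinsker's inequality it is non-negative, and it exceeds $1/32$ if (\ref{equidistributed}) fails for $A\cap Y$. By (\ref{increment}), the $j$-cells where (\ref{equidistributed}) fails contain at most a quarter of $A$. The $j$-cells in which $A$ has density less than $\delta/4$ also contain at most a quarter of $A$. So the regular $j$-cells contain at least half of $A$. Since all $j$-cells have the same size, the proportion of them that are regular is at least $\delta/2$.

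By averaging, there exist $Q\in\cQ_j$ and $x_0\in\{0,\ldots,q^j-1\}^n$ such that the set
$$X=\{x\in x_0+q^j\ZZ^n:\{x\}\times Q\text{ is a regular $j$-cell}\}$$
has at least $(\delta/2)(4nN/q^j)^n$ points. Let $x,x'\in X$. The number
$$t=(N^2-|x-x'|^2)/q^{2j}$$
is an integer, because $q^j$ divides $N$ and all coordinates of $x-x'$. If $(l_j/40)^2\le t\le(l_j/20)^2$, then Lemma \ref{mixing} provides points $(x,s),(x',s')\in A$ with $|s-s'|^2=q^{2j}t$. These points are at distance $N$, which is impossible. Setting $\tau=q^jl_j/N=T^{-j}$, we conclude that
$$\frac{|x-x'|}N\notin\left[\sqrt{1-\tau^2/400},\ \sqrt{1-\tau^2/1600}\right].$$
This interval has length at least $3\tau^2/3200>6\eps$. Let $r\in(1/2,1)$ be its midpoint.

Finally, let $B_0$ be the union of the cubes $(x-x_0)/N+[0,q^j/N]^n$ for $x\in X$. It lies in $[0,4n]^n$ and has volume at least $(\delta/2)(4n)^n$. Since $\sqrt n\,q^j/N\le\eps$, it avoids the distances in $[r-2\eps,r+2\eps]$. The same is true of $B_0+(4n+2)\ZZ^n$, because distinct translates are at distance at least $2$. This periodic set has density at least $(\delta/2)(1+1/(2n))^{-n}\ge\delta/4$. Its dilate by the factor $1/r$ is the required set $B$.
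\end{proof}

\section{The central results}\label{central section}

We now combine the preceding sections. The first result, Proposition \ref{central one}, applies to all $1$-separated sets and uses small Voronoi regions. The second, Proposition \ref{central two}, is effective for sets of low dimension and uses large ones. We keep the notation of \ref{obstruction}, and assume that $n\ge3$.

\begin{lemma}\label{survivor}
Let $\cP$ be a Poisson process in $\EE^n$ of intensity $\lambda=(32n^{3/2}\Omega)^{-1}$. Let $K$ be a finite $1$-separated set, and set $\mu=\lambda|K|v(a)$. With probability at least $1-8e^{-\mu/32}$, there exist $x\in K$ and $c\in\cP\cap D(x,a)$ such that $W(x,c)$ contains no point of $\cP-\{c\}$.
\end{lemma}

\begin{proof}
The balls $D(x,a)$, for $x\in K$, are disjoint. Let $H$ be their union. For $c\in H$, let $x_c$ be the center of the ball containing $c$, and say that $z$ \emph{obstructs} $c$ if $z\in W(x_c,c)$. Set
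$$\Delta(z)=\lambda\vol\{c\in H:z\text{ obstructs }c\}.$$
Proposition \ref{valence} and Assertion (3) of Lemma \ref{flower} give, respectively,
\begin{equation}\label{two bounds}
\Delta(z)\le1\quad\text{for all }z,\qquad\text{and}\qquad\lambda\int\Delta(z)\,dz\le\mu\lambda\Omega\le\frac\mu{32}.
\end{equation}

The number $\nu=|\cP\cap H|$ is a Poisson variable of mean $\mu$, so $\Prob(\nu<\mu/2)\le e^{-\mu/8}$. Let $\mathcal A$ be the event that $\nu\ge\mu/2$ and every point of $\cP\cap H$ is obstructed by another point of $\cP$. It suffices to prove that $\Prob(\mathcal A)\le7e^{-\mu/32}$.

Split $\cP$ into $\cP_1$ and $\cP_2$ by independent fair coins. Let $Y$ be the number of points of $\cP_1\cap H$ that are obstructed by some point of $\cP_2$. Condition on an outcome of $\cP$ belonging to $\mathcal A$. Each point of $\cP\cap H$ is then counted in $Y$ with probability at least $1/4$. As $Y\le\nu$, it follows that $Y\ge\nu/8$ with conditional probability at least $1/7$. Therefore
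\begin{equation}\label{decouple}
\Prob(\mathcal A)\le7\,\Prob(Y\ge\mu/16).
\end{equation}

Now condition on $\cP_2$ instead. Then $Y$ is a Poisson variable whose mean is at most $\frac12\sum_{z\in\cP_2}\Delta(z)$. We have $e-1<2$, and $e^u-1\le2u$ for $0\le u\le1$. Hence (\ref{campbell}) and (\ref{two bounds}) give
$$\Exp\,e^Y\le\Exp\exp\sum_{z\in\cP_2}\Delta(z)=\exp\Big(\frac\lambda2\int(e^{\Delta(z)}-1)\,dz\Big)\le e^{\mu/32}.$$
By Markov's inequality, $\Prob(Y\ge\mu/16)\le e^{-\mu/32}$. With (\ref{decouple}), this completes the proof.
\end{proof}

\begin{proposition}\label{central one}
Let $1\le d\le n$ and $R\ge1$. Let $K\subset\EE^n$ be a finite $1$-separated set of diameter at most $R$ lying in a $d$-dimensional affine subspace. If
$$|K|\ge C_3\,n^3d\,(3\sqrt3/2)^n\log(nR),$$
then some independent Borel set pierces $K$.
\end{proposition}

\begin{proof}
Set $\Lambda=R+4$. Take as sites a $\Lambda$-periodic Poisson process with the intensity $\lambda$ of Lemma \ref{survivor}. Let $I_c$ be the open ball of radius $1/2$ about $c$; this is an independent set.

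Let $K'$ be a copy of $K$. By Assertion (1) of Lemma \ref{flower}, the event described in Lemma \ref{survivor} for $K'$ depends only on the sites within distance $3/2$ of $K'$. They lie in a set of diameter less than $\Lambda$, so the lemma applies to the periodic process (see \ref{poisson}). If $x$ and $c$ are as in that lemma, then $D(x,1/2+\eps_n)\subset V_c$ and $D(x,\eps_n)\subset I_c$. Thus $K'$ contains an $\eps_n$-safe point with probability at least $1-8e^{-\mu/32}$.

Since $(2a)^n=(1-2/(5n))^n\ge3/5$, we have
$$\mu=\frac{|K|\,a^n}{160\,n^2\gamma^n}\ge\frac{|K|}{300\,n^2(3\sqrt3/2)^n}\ge\frac{C_3}{300}\,nd\log(nR).$$
If $C_3$ is large enough, this gives $8e^{-\mu/32}<(10n^2R)^{-6nd}$. Proposition \ref{union} now applies with $\eps=\eps_n$.
\end{proof}

\begin{proposition}\label{central two}
Let $1\le d\le n$ and $R\ge1$. Let $K\subset\EE^n$ be a finite $1$-separated set of diameter at most $R$ lying in a $d$-dimensional affine subspace. If
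$$|K|\ge C_4\,(4n+9)^d\,nd\,(n^2+\log R)\,\rho(n+5),$$
then some independent Borel set pierces $K$.
\end{proposition}

\begin{proof}
Let $\delta=1/\rho(n+5)$, and let $B$ and $\eps$ be given by Proposition \ref{widen}. By \ref{rho} we have $\log(1/\eps)\le Cn^2$. The closed set $B^+=B+D(0,\eps)$ is independent.

Set $\Lambda=R+2n+5$. Take as sites a $\Lambda$-periodic Poisson process of intensity $1/v(n)$. Give each site $c$ a mark $w_c$ that is uniform in a period cube of $B$, and set $I_c=c+w_c+B^+$. This defines a random pattern, periodic under $\Lambda\ZZ^n$.

For $x\in\EE^n$, let $\mathcal E_x$ be the event that $D(x,n+2)$ contains exactly one site $c$, that this site lies in $D(x,n)$, and that $x\in c+w_c+B$. On this event every point of $D(x,1/2+\eps)$ is within $n+3/4$ of $c$, and is farther than $n+5/4$ from all other sites. Also $D(x,\eps)\subset I_c$. Hence $x$ is $\eps$-safe. Since $v(n+2)/v(n)\le e^2$, we have
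$$\Prob(\mathcal E_x)\ge\exp\Big(-\frac{v(n+2)}{v(n)}\Big)\cdot\frac\delta4\ge\kappa\delta,\qquad\text{where }\kappa=\tfrac14e^{-e^2}.$$

Let $K'$ be a copy of $K$. By comparison of $d$-dimensional volumes, at most $(4n+9)^d$ points of $K'$ lie within distance $2n+4$ of any given point of $K'$. A greedy choice therefore gives a subset $K''\subset K'$ with $|K''|\ge|K|/(4n+9)^d$, whose points are at mutual distances greater than $2n+4$. The balls $D(x,n+2)$, for $x\in K''$, are disjoint, and their union has diameter less than $\Lambda$. So the events $\mathcal E_x$, for $x\in K''$, are independent. The probability that none of them occurs is at most
$$\exp(-\kappa\delta|K''|)\le\exp\big(-\kappa C_4\,nd\,(n^2+\log R)\big).$$
If $C_4$ is large enough, this is less than $(nR/\eps)^{-6nd}$, and Proposition \ref{union} applies.
\end{proof}

\section{Numerical calculations and conclusions}\label{numerical section}

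We first carry out the construction of Proposition \ref{central two} in the plane, with a lattice of sites and explicit constants. We then collect our results in Theorem \ref{main}.

\begin{proposition}\label{plane}
Some independent Borel subset of $\EE^2$ pierces $\ell_{1000}$.
\end{proposition}

\begin{proof}
Let $I$ be the union of the open disks of radius $1/2$ centered at the points of a triangular lattice with minimal distance $2$. This set is independent. Let $I'$ be the union of the concentric open disks of radius $0.48$. Its density is $p=\pi(0.48)^2/(2\sqrt3)>0.2$.

Set $h=5.6$. As the set of sites we take a triangular lattice $\Gamma$ with minimal distance $2h$. For $c\in\Gamma$ set $I_c=c+g_c(I)$. Here $g_c$ is a translation, uniform modulo the periods of $I$, followed by an independent uniform rotation about the origin. The $g_c$ are taken to be equal within each coset of $100\,\Gamma$, and independent for different cosets. The region $V_c$ contains the open disk of radius $h$ about $c$. Hence a point $x$ is $0.02$-safe if, for some site $c$,
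\begin{equation}\label{plane safe}
|x-c|<5.08\qquad\text{and}\qquad x\in c+g_c(I').
\end{equation}

We claim that for any site $c$, a fixed copy $\{x_1,x_2,x_3\}$ of $\ell_3$, labeled in order, meets $c+g_c(I')$ with probability greater than $1/2$. Each $x_i$ lies in this set with probability $p$, and two consecutive points cannot both do so. A circle of radius $2$ about a point in one disk of $I'$ can meet only the six neighboring disks, since $2\sqrt3-0.96>2$. It meets each of them in an arc of angle less than $2\arcsin(1/4)<\pi/6$. Because the rotation is uniform, $x_1$ and $x_3$ both lie in $c+g_c(I')$ with probability less than $p/2$. The probability in question therefore exceeds $5p/2>1/2$, as claimed.

Now fix a copy $K'$ of $\ell_{1000}$. It spans a segment of length $999$ on a line $\Sigma$. The lattice $\Gamma$ splits into parallel rows in three ways; within a row consecutive sites are $2h$ apart, and adjacent rows are $\sqrt3\,h$ apart. For one of the three ways, the rows make an angle $\theta\in[\pi/6,\pi/3]$ with $\Sigma$. They cross $\Sigma$ at intervals of length at most $2\sqrt3\,h<19.4$. Hence at least $50$ crossings lie on the segment at distance at least $7$ from both of its ends.

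For each of these $50$ crossings, choose a site $c$ on the corresponding row within distance $h$ of the crossing. The distance from $c$ to $\Sigma$ is at most $h\sin\theta\le\sqrt3\,h/2$. The foot of the perpendicular from $c$ to $\Sigma$ is within $h\cos\theta<4.9$ of the crossing. We have
$$\tfrac34h^2+1.5^2=25.77<5.08^2.$$
So the closed interval of length $3$ on $\Sigma$ centered at this foot lies in the open disk of radius $5.08$ about $c$. This interval contains three consecutive points of $K'$.

The $50$ chosen sites lie on different rows, and their mutual distances are less than $1120$, the minimal distance of $100\,\Gamma$. They therefore belong to different cosets. By the claim and (\ref{plane safe}), the probability that $K'$ has no $0.02$-safe point is less than $2^{-50}<10^{-15}$.

It remains to count copies. The lattice $\Gamma/700$ has covering radius $0.016/\sqrt3<0.01$, and has $70000^2$ points modulo $100\,\Gamma$. Any line makes an angle at most $\pi/160000$ with one of $80000$ equally spaced line directions, and $499.5\,\pi/160000<0.01$. Using these points as midpoints and these directions, we obtain fewer than $4\cdot10^{14}$ copies of $\ell_{1000}$ such that every copy is, modulo $100\,\Gamma$, pointwise within $0.02$ of one of them. With positive probability all of them contain a $0.02$-safe point. For such an outcome the red set pierces $\ell_{1000}$, by Lemma \ref{red}.
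\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following assertions hold for every $n\ge3$.
\begin{enumerate}
\item We have
$$\chi(\EE^n)\le L(n)\le Cn^4\rho(n+5)\le Cn^4\chi(\QQ^{n+5})\le Cn^4\chi(\EE^{n+5}).$$
\item We have $L(n)\le Cn^4(3\sqrt3/2)^n$.
\item If $K\subset\EE^n$ is a finite $1$-separated set of diameter at most $R$, where $R\ge1$, and if $|K|\ge Cn^4(3\sqrt3/2)^n\log(nR)$, then $\EE^n\not\to(\ell_2,K)$.
\end{enumerate}
Furthermore, $L(2)\le1000$. All the upper bounds are realized by colorings in which the red set is a Borel set.
\end{theorem}

\begin{proof}
The first inequality of (1) is Lemma \ref{szlam}, and the last two were noted in \ref{rho}. For the remaining one, set $m=\lfloor Cn^4\rho(n+5)\rfloor$. By \ref{rho} we have $\log m\le\log C+C'n$, where $C'$ does not depend on $C$. If $C$ is large enough, it follows that
$$m\ge C_4(4n+9)\,n\,(n^2+\log m)\,\rho(n+5)$$
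for all $n\ge3$. So Proposition \ref{central two} applies to $K=\ell_m$, with $d=1$ and $R=m$.

For (2), set $m=\lfloor Cn^4(3\sqrt3/2)^n\rfloor$. Again $\log(nm)\le\log C+C'n$. If $C$ is large enough, Proposition \ref{central one} applies to $K=\ell_m$, with $d=1$ and $R=m$. Assertion (3) is Proposition \ref{central one} with $d=n$. The bound on $L(2)$ is Proposition \ref{plane}.
\end{proof}

\begin{corollary}\label{rates}
We have
$$\liminf_{n\to\infty}L(n)^{1/n}=\liminf_{n\to\infty}\chi(\EE^n)^{1/n},\qquad\limsup_{n\to\infty}L(n)^{1/n}=\limsup_{n\to\infty}\chi(\EE^n)^{1/n}.$$
These equalities remain true if $L(n)$ is defined using only Borel colorings. Moreover,
$$\chi(\EE^n)\le L(n)\le n^5\chi(\EE^n)$$
for all $n$ outside a set of natural density zero.
\end{corollary}

\begin{proof}
The statements about limits follow from Theorem \ref{main}. Polynomial factors do not affect them. Nor does replacing $n$ by $n+5$, since $\log\chi(\EE^n)=O(n)$.

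For the last statement, set $r_n=\chi(\EE^{n+5})/\chi(\EE^n)\ge1$. By Assertion (1) of Theorem \ref{main}, the upper bound can fail for $n\ge3$ only if $r_n>n/C$. By telescoping, $\sum_{n\le N}\log r_n\le5\log\chi(\EE^{N+5})=O(N)$. Hence the number of $n\in[\sqrt N,N]$ with $r_n>n/C$ is $O(N/\log N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bourgain} J. Bourgain, A Szemer\'edi type theorem for sets of positive density in $\RR^k$, \emph{Israel J. Math.} 54 (1986), 307--316.

\bibitem{bukh} B. Bukh, Measurable sets with excluded distances, \emph{Geom. Funct. Anal.} 18 (2008), 668--697.

\bibitem{cf} D. Conlon and J. Fox, Lines in Euclidean Ramsey theory, \emph{Discrete Comput. Geom.} 61 (2019), 218--225.

\bibitem{cmxz} G. Currier, P. Mody, Z. Xie and J. Zhang, Improved bounds for lines and $1$-separated sets in Euclidean Ramsey theory, arXiv:2606.17194.

\bibitem{davies1} J. Davies, Measurable obstructions for unmeasurable colourings, arXiv:2610.12301.

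\bibitem{davies2} J. Davies, Colouring Euclidean spaces, arXiv:2612.00608.

\bibitem{eg} P. Erd\H os and R. L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{egmrss} P. Erd\H os, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer and E. G. Straus, Euclidean Ramsey theorems II, in \emph{Infinite and finite sets}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 529--557.

\bibitem{fw} P. Frankl and R. M. Wilson, Intersection theorems with geometric consequences, \emph{Combinatorica} 1 (1981), 357--368.

\bibitem{gs} R. K. Guzman and P. B. Shalen, The ratio of homology rank to hyperbolic volume, I, arXiv preprint, October 2021.

\bibitem{hoffman} I. Hoffman, An upper bound of $(3\sqrt3/2+o(1))^d$ for the chromatic number of Euclidean space, preprint, Zenodo.

\bibitem{lr} D. G. Larman and C. A. Rogers, The realization of distances within sets in Euclidean space, \emph{Mathematika} 19 (1972), 1--24.

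\bibitem{lp} G. Last and M. Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2018.

\bibitem{lm} N. Lyall and \'A. Magyar, Distances and trees in dense subsets of $\ZZ^d$, \emph{Israel J. Math.} 240 (2020), 769--790.

\bibitem{magyar} \'A. Magyar, On distance sets of large sets of integer points, \emph{Israel J. Math.} 164 (2008), 251--263.

\bibitem{msw} \'A. Magyar, E. M. Stein and S. Wainger, Discrete analogues in harmonic analysis: spherical averages, \emph{Ann. of Math.} (2) 155 (2002), 189--208.

\bibitem{szlam} A. D. Szlam, Monochromatic translates of configurations in the plane, \emph{J. Combin. Theory Ser. A} 93 (2001), 173--176.

\bibitem{tsaturian} S. Tsaturian, A Euclidean Ramsey result in the plane, \emph{Electron. J. Combin.} 24 (2017), Paper 4.35.

\end{thebibliography}

\end{document}
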